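\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\prf}{\smallskip\noindent\textit{Proof.} }

\begin{document}

\title{Soliton confinement and the breakdown of the devil's staircase\\
in coupled dipolar lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study hard-core dipoles in two parallel one-dimensional lattices, a
distance $d$ apart, in the limit of zero hopping. It has been argued that for
every $d$ the ground state consists of two interlaced Hubbard crystals, and
that every rational filling has a plateau. We prove that the interlaced
crystal is a ground state at all fillings if and only if $d\le d_*\simeq1.67$
lattice spacings. For all larger $d$ outside a discrete set, the ground states
near half filling are crystals of soliton pairs, and in general neither tube
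is a Hubbard crystal. For large $d$ we determine the ground states at every
filling $p/q$ with $q$ up to a constant times $d^{1/3}$. Here solitons are
confined unless $q$ is odd and $p\equiv\pm1 \pmod q$. For asymptotically two
thirds of these fractions the plateau ends in first-order jumps, so that whole
intervals of rational fillings are missing from the staircase.
\end{abstract}

\maketitle

Repulsive forces can bind the defects of an ordered state. A familiar example
is the doped spin ladder, where two holes stay together because separating them
would spoil the bonds between the legs~\cite{DR}. Dipolar particles in parallel
optical lattices offer a version of this problem in which the interaction has
infinite range and the legs exchange no particles. One would like to know which
crystals such a ladder forms, and when their defects bind.

For one classical chain with convex repulsion the answer is complete. At each
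rational filling the particles adopt the most uniform arrangement, which we
call the Hubbard crystal~\cite{Hub,PU}. The filling, as a function of the
chemical potential $\mu$, is a complete devil's staircase~\cite{BB,Aub,SX}, and
hopping turns its plateaus into Mott lobes~\cite{Bur}. Much less is known
without convexity. Lowering the potential of a single chain at short distances
can produce staircases of dimers and larger clusters~\cite{JM,Lan}. For two
dipolar tubes~\cite{BP,GZ} the geometry itself spoils convexity, since the
intertube potential is concave at distances below $d/2$. Bauer and
Parish~\cite{BP} noted this and found that it enlarges the bound pairs of
solitons. They nevertheless concluded that, for every $d$, the ground state is
a pair of interlaced Hubbard crystals, every filling $p/q$ has a plateau, and
solitons pair for even $q$ but not for odd $q$.

In this Letter we find the exact range of $d$ in which their ground state holds
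at all fillings (Theorem 1), and we show what replaces it. Beyond the threshold
there is a new staircase of pair crystals near half filling (Theorem 2). At
large $d$, both the relative position of the crystals and the binding of
solitons depend on $p$ as well as $q$ (Theorem 3), and the staircase has
first-order jumps (Theorem 4). The main tool is an exact rewriting of the
ladder as a gas of solitons joined by strings.

We use the model of Ref.~\cite{BP} at zero hopping, with unit lattice spacing
and unit dipolar strength:
\begin{equation}
H=\sum_{\alpha=1,2}\sum_{x<y}V(y-x)\,n_\alpha(x)n_\alpha(y)
 +\sum_{x,y}W(x-y)\,n_1(x)n_2(y).
\end{equation}
Here $n_\alpha(x)\in\{0,1\}$, $V(r)=|r|^{-3}$ and $W(r)=(r^2+d^2)^{-3/2}$.
Configurations are periodic, with arbitrary period $L$. The energy $H$, the
particle number $N$ and all sums over positions are taken per period. A
\emph{ground state} minimizes $(H-\mu N)/L$ over all configurations of all
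periods. Its filling is $\rho=N/2L$; we do not assume that the two tubes are
equally filled. A filling has a \emph{plateau} if it occurs in a ground state
throughout an interval of $\mu$.

Write $\Delta f(r)=f(r+1)+f(r-1)-2f(r)$, and set $F=\Delta V$ (for $r\ge2$) and
$G=\Delta W$. Since
\[
V''(y)=\frac{12}{y^5}>\frac{12y^2-3d^2}{(y^2+d^2)^{7/2}}=W''(y)\qquad(y>0),
\]
we have $F>G$. For an integer sequence $m$, let
$m^{(r)}(x)=m(x)+\dots+m(x+r-1)$. The even, decaying potentials used below
satisfy $f(k)=\sum_{r\ge1}\Delta f(r)\,(r-|k|)_+$, and therefore
\begin{equation}\label{block}
\langle m\rangle_f:=\frac12\sum_{x,y}f(x-y)m(x)m(y)-\frac{f(0)}2\sum_xm(x)
=\sum_{r\ge1}\Delta f(r)\sum_x\binom{m^{(r)}(x)}2 .
\end{equation}
This block-count identity also underlies the single-chain theory of
Ref.~\cite{SX}. Note that $\binom z2=z(z-1)/2\ge0$ for every integer $z$. For
hard-core $m$ the term $r=1$ vanishes, so the value of $V(0)$ is irrelevant.

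We begin with the crystals. For coprime $0<p<q$, the Hubbard crystal with phase
$\tau\in\mathbb Z$ has occupations
\[
\Big\lfloor\frac{p(x+1)+\tau}q\Big\rfloor-\Big\lfloor\frac{px+\tau}q\Big\rfloor .
\]
Define $b$ by
\[
pb\equiv1\pmod q,\qquad |b|\le q/2 .
\]
Raising $\tau$ by one translates the crystal by $b$ sites. Crystals in the two
tubes thus have the relative \emph{shift} $s=b(\tau_2-\tau_1)$ mod $q$. The
\emph{interlaced} crystal of Ref.~\cite{BP} has
$\tau_2-\tau_1=\lfloor q/2\rfloor$ or $\lceil q/2\rceil$.

A site is occupied when $px$ lies in a set of $p$ consecutive residues mod $q$.
The Fourier coefficients of a crystal are therefore geometric sums, and the
intertube energy per rung is
\begin{equation}\label{Es}
E(s)=\frac{p^2}{q^2}\hat W(0)+\frac1{q^2}\sum_{j=1}^{q-1}
\frac{\sin^2(\pi j/q)}{\sin^2(\pi jb/q)}\,
\hat W\Big(\frac{2\pi j}q\Big)\cos\frac{2\pi js}q ,
\end{equation}
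where $\hat W(k)=\sum_rW(r)e^{ikr}$. Taking a second difference gives
\begin{equation}\label{Ediff}
E(s+b)+E(s-b)-2E(s)=\frac1q\sum_{r\equiv s\ ({\rm mod}\ q)}G(r).
\end{equation}

\stmt{Theorem 1.} \emph{Let $d_*\simeq1.67$ be the unique positive root of
\[
d^{-3}+(4+d^2)^{-3/2}=2(1+d^2)^{-3/2}.
\]
The interlaced crystal has the least energy per rung at every rational filling
if and only if $d\le d_*$. In that case the staircase is complete, and the
plateau at $p/q$ has the width found in Ref.~\cite{BP} for maximally bound
solitons,}
\begin{equation}\label{width}
\Delta\mu=\sum_{m\ge1}mq\,F(mq)+
\begin{cases}0,&q\ \text{odd},\\[2pt]
\sum_{m\ {\rm odd}}\frac{mq}2\,G\big(\frac{mq}2\big),&q\ \text{even}.
\end{cases}
\end{equation}

\prf The equation for $d_*$ is $G(1)=0$. Writing $W$ as a superposition of
Gaussians gives
\[
G(1)=\frac1{\Gamma(3/2)}\int_0^\infty z^{1/2}e^{-zd^2}
\big(1-2e^{-z}+e^{-4z}\big)\,dz .
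\]
The bracket changes sign once, from negative to positive, at some $z_0$. Hence
$e^{z_0d^2}G(1)$ is strictly decreasing in $d$. It is positive at $d=1.6$ and
negative at $d=1.7$.

Let $d\le d_*$. Then $G(1)\ge0$, and $G(r)>0$ for $r\ge2$ because $d<2$.
Decompose
\[
H=\langle n_1\rangle_{V-W}+\langle n_2\rangle_{V-W}+\langle n_1+n_2\rangle_W .
\]
Let $\gamma$ be the convex, piecewise linear function that equals $\binom z2$
at the integers. Equation~\eqref{block} and Jensen's inequality give
\[
\frac HL\ge e(\rho):=2\sum_{r\ge2}(F-G)(r)\,\gamma(r\rho)
+\sum_{r\ge1}G(r)\,\gamma(2r\rho).
\]
In the interlaced crystal, each block count of $n_1$, $n_2$ and $n_1+n_2$ takes
at most two adjacent values; for $n_1+n_2$ this follows from
$\lfloor z\rfloor+\lfloor z+\frac12\rfloor=\lfloor2z\rfloor$. The bound is thus
attained. The chemical potential is
\[
\mu=\tfrac12e'(\rho)=\sum_{r\ge2}r(F-G)(r)\lfloor r\rho\rfloor
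+\sum_{r\ge1}rG(r)\lfloor2r\rho\rfloor .
\]
This is a uniformly convergent sum of increasing step functions. Its jumps
therefore exhaust its range, and they are given by Eq.~\eqref{width}.

Now let $d>d_*$ and take $p/q=m/(2m+1)$. Then $b\equiv-2$, and the interlaced
shifts are $s=\pm1$. Since $E(-1)=E(1)$, Eq.~\eqref{Ediff} gives
\[
q\,[E(3)-E(1)]=\sum_{r\equiv1}G(r)\longrightarrow G(1)<0\qquad(m\to\infty).
\]
For large $m$ the shift $s=3$ has lower energy. \qed

\medskip
The failure does not require a long period. At filling $2/5$ and $d=2$, the last
sum is at most
\[
G(1)+G(4)+W(5)-W(6)\simeq-0.0097+0.0054+0.0025<0 .
\]

To find the true ground states we pass to soliton variables. Fix $p/q$ and put
\[
a_\alpha(x)=n_\alpha^{(q)}(x)-p .
\]
This field vanishes in a crystal. For $f=V$ or $W$, define
\begin{equation}\label{U}
U_f(r)=\sum_{j\ge1}j\,\Delta f(|r|+jq),\qquad f^{\rm s}=f-T*U_f,
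\qquad T(r)=(q-|r|)_+ .
\end{equation}
We have $\Delta(T*U_f)(r)=U_f(r+q)+U_f(r-q)-2U_f(r)$, and this equals
$\Delta f(r)$ for $r\ge q$. The remainder $f^{\rm s}$ therefore vanishes for
$|r|\ge q-1$. For $1\le r<q$ the same computation gives
\begin{equation}\label{short}
\Delta f^{\rm s}(r)=\sum_{j\ge1}j\,
\big[\Delta f((j-1)q+r)-\Delta f((j+1)q-r)\big].
\end{equation}
The function $F$ is positive, decreasing and convex. Hence $U_V>0$, and keeping
only the terms $j=1$ shows that
\begin{equation}\label{stiff}
\Delta V^{\rm s}(r)\ge cq^{-6}\quad(2\le r<q),\qquad
\Delta U_V(r)\ge c(r+q)^{-7}\quad(r\ge1),
\end{equation}
with an absolute constant $c>0$.

The interaction $T*U_f$ between occupations is the same as the interaction
$U_f$ between the block counts $n^{(q)}_\alpha=p+a_\alpha$. Terms linear in $N$
only change the origin of $\mu$. Up to a constant times $L$, the quantity
$H-\mu N$ is therefore \emph{exactly}
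\begin{equation}\label{rep}
\Omega=\sum_\alpha\big[B_\alpha+\langle a_\alpha\rangle_{U_V}\big]
+\sum_{x,y}U_W(x-y)\,a_1(x)a_2(y)+\sum_xR_x-\nu\sum_{\alpha,x}a_\alpha(x).
\end{equation}
Here $\nu=\mu/q+{\rm const}$, and
\begin{align*}
B_\alpha&=\sum_{r=2}^{q-1}\Delta V^{\rm s}(r)\sum_x
\binom{n^{(r)}_\alpha(x)-\lfloor rp/q\rfloor}2\ \ge\ 0,\\
R_x&=\sum_{y,z=x}^{x+q-2}\frac{W^{\rm s}(y-z)}{q-1-|y-z|}
\Big(n_1(y)-\frac pq\Big)\Big(n_2(z)-\frac pq\Big)-{\rm const}.
\end{align*}
We choose the last constant so that, in a pair of crystals with shift $s$, the
mean of $R_x$ is
\[
\sigma(s)=E(s)-\min E .
\]
We call $\sigma(s)$ the \emph{string tension}, and we call $s$ \emph{optimal}
if $\sigma(s)=0$. Equation~\eqref{rep} is invariant under the particle-hole
transformation $n\to1-n$, $p\to q-p$, $\nu\to-U_V(0)-\nu$. It is therefore
enough to study the upper edge of each plateau.

We first apply this representation near half filling, where it can be analyzed
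for every $d>d_*$. For $q=2$ we have $B_\alpha=0$ and $a_\alpha\in\{0,\pm1\}$.
A soliton ($a=1$) is a pair of adjacent particles, and an antisoliton ($a=-1$)
is a pair of adjacent vacancies. Equation~\eqref{short} shows that $R_x=w/2$ if
$n_1(x)=n_2(x)$ and $R_x=0$ otherwise, where
\[
w=\sum_{r\ge1\ \rm odd}G(r)=\hat W(\pi).
\]
By Jacobi's product formula, the lattice Fourier transform of a Gaussian is
positive and decreasing on $[0,\pi]$. The same then holds for $\hat W$, so
\begin{equation}\label{wbound}
0<w<\frac1\pi\int_0^\pi\hat W(k)(1-\cos k)\,dk=W(0)-W(1).
\end{equation}

Two solitons, one in each tube, can be inserted in the staggered crystal at any
odd distance $h$. At $\nu=0$ their energy is $P(h)=U_W(h)+wh/2$, and
\[
P(h+2)-P(h)=\sum_{1\le r\le h,\ r\ {\rm odd}}G(r).
\]
For $d>d_*$ every minimizer of $P$ thus has $h\ge3$. The differences
$P(h)-P(h')$ are analytic in $d$ and diverge as $d\to0$, and only finitely many
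$h$ compete on a compact range of $d$. The minimizer is therefore unique
outside a discrete set of $d$.

The \emph{pair crystal} with mean spacing $\ell$ consists of soliton pairs of
this optimal size, whose centers have the successive spacings
$\lfloor(i+1)\ell\rfloor-\lfloor i\ell\rfloor$. The orientation of a pair
records which tube holds its left soliton. Consecutive solitons in one tube are
an odd distance apart. The orientation is therefore preserved across an odd
spacing and reversed across an even one. The filling is $\frac12+\frac1{2\ell}$,
and exchanging particles and holes gives a pair crystal with filling
$\frac12-\frac1{2\ell}$.

\stmt{Theorem 2.} \emph{Let $d>d_*$ be such that $P$ has a unique minimizer
$h$. For all sufficiently large rational $\ell$, the fillings
$\frac12\pm\frac1{2\ell}$ have plateaus. Inside each plateau the pair crystal
is the only ground state, up to translation and exchange of the tubes. These
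plateaus form a complete staircase on either side of half filling. Unless
$\ell$ is an odd integer, neither tube is a Hubbard crystal.}

\prf We first show that $U_W>0$. The differences
\[
U_W(r)-U_W(r+2)=\sum_{j\ge1}G(r+2j)
\]
are tails of the sum of $G$ over the odd or the even positive integers. In each
parity class $G$ changes sign at most once, from negative to positive, because
$G(r)<0$ for $r\le d/2-1$ and $G(r)>0$ for $r\ge d/2+1$. The two full sums are
$w$ and $W(0)-W(1)-w$, and both are positive by Eq.~\eqref{wbound}. All the
tails are thus positive. Since $U_W$ tends to zero, $U_W>0$.

Next we bound the energy of antisolitons. Summing $W=T*U_W+w\delta_0$ and using
$d>1.6$ gives
\[
\sum_{r\in\mathbb Z}U_W(r)\le\tfrac14\big(d^{-3}+2d^{-2}\big)<0.26 .
\]
Summing $V(r)=U_V(r-1)+2U_V(r)+U_V(r+1)$ over $r\ge2$ gives
$\sum_{r\ne0}U_V(r)\le2(\zeta(3)-1)<0.41$. In Eq.~\eqref{rep} an antisoliton
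has self-energy $U_V(0)\ge F(2)>0.78$, which exceeds its largest possible
attraction to solitons by more than $0.1$. Hence
\begin{equation}\label{half}
\Omega\ge I+\frac w2\,\#\{x:n_1(x)=n_2(x)\}-\nu\sum_{\alpha,x}a_\alpha(x)
+0.1\,\#\{\text{antisolitons}\},
\end{equation}
where $I$ is the sum of the positive interactions $U_V$ and $U_W$ among
solitons. Equality holds if there are no antisolitons.

Each soliton or antisoliton switches the condition $n_1=n_2$ on or off. They
are therefore paired as the two ends of \emph{strings}, on which $n_1=n_2$. Two
of them at the same $x$ count as two successive switches. Label the strings in
order, with centers $c_i$, and call a string \emph{perfect} if it is a soliton
pair of size $h$ with one end in each tube.

A perfect string contributes $P(h)-2\nu$ to Eq.~\eqref{half}. If $2\nu\ge P(h)$,
any other string contributes at least $P(h)-2\nu+\delta_0$, with $\delta_0>0$
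depending only on $d$. For a string with two soliton ends, this follows from the
uniqueness of $h$ and from $U_V>U_W$. A string with an antisoliton end has
nonpositive total charge, so it contributes at least $0.1$.

Suppose that the strings $i,\dots,i+k$ are perfect, and let $r=c_{i+k}-c_i$.
The first and last have the same orientation exactly when $r\equiv k$ mod 2.
Their interaction is
\[
J_k(r)=\begin{cases}
2U_V(r)+U_W(r+h)+U_W(r-h),& r\equiv k,\\
2U_W(r)+U_V(r+h)+U_V(r-h),& r\not\equiv k.\end{cases}
\]
By Eq.~\eqref{U}, the second difference of either expression is asymptotic to
$12r^{-5}$ as $r\to\infty$. The two expressions differ by only $O(r^{-7})$,
since the fourth derivative of $V-W$ is $O(r^{-9})$. Thus $J_k$ is strictly
convex and decreasing for $r\ge r_0$, with $r_0$ independent of $k$.

Let $\Lambda_k$ be the affine function that agrees with $J_k$ at
$\lfloor k\ell\rfloor$ and $\lfloor k\ell\rfloor+1$, and choose
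\begin{equation}\label{nuell}
2\nu=P(h)+\sum_{k\ge1}\Lambda_k(0).
\end{equation}
For $r\ge0$ we have $\Lambda_k(r)\le\Lambda_k(0)=O((k\ell)^{-3})$. Call $i$
\emph{bad} if string $i$ is not perfect or $c_{i+1}-c_i<r_0$. If none of
$i,\dots,i+k$ is bad, strings $i$ and $i+k$ interact with energy at least
$\Lambda_k(c_{i+k}-c_i)$. Otherwise we use only that their contribution to $I$
is nonnegative. Each bad index affects at most $k+1$ pairs of $k$th neighbors,
so the total loss per bad index is $O(\ell^{-3})$.

On the other hand, an imperfect string has the surplus $\delta_0$, and two
consecutive perfect strings closer than $r_0$ have a repulsion bounded away from
zero. The bad indices thus carry a surplus of at least $\delta_1>0$ each, with
$\delta_1$ independent of $\ell$. Using $\sum_i(c_{i+k}-c_i)=kL$ and
Eq.~\eqref{nuell}, we obtain
\[
\Omega\ge L\sum_{k\ge1}k\Lambda_k'
+\big[\delta_1-O(\ell^{-3})\big]\,\#\{\text{bad }i\}.
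\]
The slopes $\Lambda_k'$ are negative, so the bound holds strictly if there are
no solitons or antisolitons. The pair crystal attains it, and is therefore a
ground state for large $\ell$.

Whenever $k\ell$ is an integer, we may instead use the chord through $k\ell-1$
and $k\ell$. This gives a larger value of $\nu$, and the pair crystal is a
ground state between the two values. Since $\Omega$ is affine in $\nu$, a ground
state at an interior point must attain both bounds. It then has no bad index,
and all its $k$th-neighbor distances equal $\lfloor k\ell\rfloor$ or
$\lceil k\ell\rceil$. This forces Hubbard's arrangement of the
centers~\cite{Hub}. The right side of Eq.~\eqref{nuell} is a uniformly
convergent sum of monotone step functions of $\ell$, which proves completeness.

Finally, if $\ell$ is not an odd integer, an even spacing $r$ occurs. The
orientation reverses across it, in both directions within one period. Each tube
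therefore contains the soliton spacings $g=r-h$ and $g+2h\ge g+6$. The block of
$g+2$ sites spanning two solitons at distance $g$ holds $(g+5)/2$ particles. The
longer spacing contains a block of the same length with $(g+1)/2$ particles. In
a Hubbard crystal such counts differ by at most one. \qed

\medskip
We now turn to general $p/q$ and widely separated tubes. From here on we assume
\[
q\ge3,\qquad d\ge C_0q^3,
\]
where $C_0$ is a sufficiently large absolute constant. The letters $c$ and $C$
denote positive absolute constants, $d^{O(1)}$ is a factor between $d^{-C}$ and
$d^C$, and $o(1)$ tends to zero uniformly as $C_0\to\infty$. Since
$d/q\ge d^{2/3}$, exponentials in $d/q$ dominate all powers of $d$.

We need three estimates. First, compare the sum in Eq.~\eqref{U} with
$q^{-2}\int_0^\infty yf''(r+y)\,dy=f(r)/q^2$. The error is bounded by the total
variation of the summand. This gives $U_W(r)=(1+o(1))W(r)/q^2>0$ for all $r$.
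For $r\ge d^2$, and for both $f=V$ and $f=W$, it gives
\begin{equation}\label{Uas}
U_f(r)=\frac{1+o(1)}{q^2r^3},\qquad
U_f(r)-U_f(r+q)=\sum_{j\ge1}\Delta f(r+jq)=\frac{3+o(1)}{qr^4}.
\end{equation}

Second, Eq.~\eqref{short} can be written
$\Delta W^{\rm s}(r)=\sum_{j\in\mathbb Z}(j+1)G(r+jq)$. The function
$(y-r+q)G(y)/q$ has zero integral and is analytic for $|{\rm Im}\,y|<d$. Poisson
summation, with the contours moved to $|{\rm Im}\,y|=0.9d$, gives
$|R_x|\le d^Ce^{-1.8\pi d/q}$. Set
\[
\epsilon=e^{-5d/q}\gg q\max_x|R_x| .
\]
In a pair of crystals with shift $s$, any $g$ consecutive terms $R_x$ then add
up to $\sigma(s)g$, with an error of at most $\epsilon$.

Third, $\hat W(k)=\sum_m(2|k_m|/d)K_1(|k_m|d)$, where $k_m=k+2\pi m$ and $K_1$
is the modified Bessel function. The terms $j=\pm1$ therefore dominate the sum
in Eq.~\eqref{Es}, the others being smaller by a factor $d^Ce^{-2\pi d/q}$.
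Distinct values of $\cos(2\pi s/q)$ differ by at least $c/q^2$. In terms of the
angle $\theta=2\pi s/q-\pi$, taken in $[-\pi,\pi)$, it follows that $\sigma$ is
an increasing function of $|\theta|$, with
\begin{equation}\label{sigma}
\sigma=(1+o(1))\,A\,(\cos\theta_0-\cos\theta),\qquad
A=d^{O(1)}e^{-2\pi d/q}.
\end{equation}
Here $\theta_0=0$ for even $q$ and $\theta_0=\pi/q$ for odd $q$. The optimal
shifts are $\theta=\pm\theta_0$, that is, $s=q/2$ or $s=(q\pm1)/2$.

Call $(\alpha,x)$ a \emph{fault} if $a_\alpha(x)\notin\{0,1\}$, or if a term of
$B_\alpha$ starting at $x$ is nonzero. Call it a \emph{soliton} if it is not a
fault and $a_\alpha(x)=1$. Faults and solitons are \emph{defects}.

Away from faults each tube has a well-defined phase. To see this, let
$\eta(y+1)-\eta(y)=n_\alpha(y)$ with $\eta$ integer, and put
$u(y)=q\eta(y)-py$. If there is no fault at $x,\dots,x+q-2$, the integers
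$u(x),\dots,u(x+q-1)$ differ pairwise by less than $q$. They are also distinct
mod $q$, so they fill an interval $\{\tau-q+1,\dots,\tau\}$. Thus
$\eta(y)=\lfloor(py+\tau)/q\rfloor$ on this window, which is the crystal with
phase $\tau$. Since $u(x+q)-u(x)=qa_\alpha(x)$, advancing the window by one site
raises $\tau$ by $a_\alpha(x)$.

A soliton therefore changes the shift by $\pm b$, with opposite signs for the
two tubes. Conversely, a soliton can be inserted in either tube at one site in
every $q$, by replacing $\tau$ with $\tau+1$ from that point on. Any walk with
steps $\pm b$ can thus be realized by widely spaced solitons, with spacings
prescribed to within $q$. A closed walk can be repeated periodically, because
pairs of crystals with the same shift are translates of one another.

A soliton is \emph{isolated} if no other defect, in either tube, lies within
distance $d^2$. Let $N_{\rm s}$ count the isolated solitons and $M$ the
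remaining defects. The isolated solitons divide the ladder into \emph{gaps}; if
$N_{\rm s}=0$, the whole period is one gap. A gap is \emph{clean} if it contains
no further defect, in which case it has a definite shift.

\stmt{Lemma.} \emph{For $|\nu|\le e^{-d/q}$, every configuration satisfies
\begin{equation}\label{lemma}
\Omega\ge I+\sum_{x\in\text{clean gaps}}R_x-\nu N_{\rm s}+cd^{-14}M,
\end{equation}
where $I$ is the sum of $U_V$ and $U_W$ over pairs of isolated solitons.
Equality holds if $M=0$.}

\prf Let $a'$ be $a$ with the isolated solitons removed, and expand
Eq.~\eqref{rep} accordingly. We keep $I$, $B_\alpha$ and
$\langle a'_\alpha\rangle_{U_V}$ intact. Each remaining negative interaction
involves a site with $a'<0$. Per unit of negative charge, the attraction to
isolated solitons is at most $Cd^{-6}$. The attraction to $a'$ in the other tube
is at most $q\sum_rU_W(r)\le C/(qd^2)$, since $|a'|\le q$.

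By Eqs.~\eqref{block} and \eqref{stiff}, every term of
$\langle a'_\alpha\rangle_{U_V}$ is nonnegative, and the terms with $r=1$ give
at least $cq^{-7}$ per unit of negative charge. For large $C_0$, half of this
covers both attractions. The other half, together with $B_\alpha$, leaves
$cq^{-7}$ per fault. We share this among the fault and the at most $Cd^2$
solitons within distance $d^2$ of it.

Any other non-isolated soliton has a second soliton, and no fault, within
distance $d^2$. If the nearest one is in the other tube, their interaction is at
least $cq^{-2}d^{-6}$. If it is in the same tube, the block spanning the two has
charge 2, and contributes at least $cd^{-14}$ to
$\langle a'_\alpha\rangle_{U_V}$. Each such contribution is used at most twice.

Finally, split the unclean gaps at their defects. Since $\sigma\ge0$, their
terms $R_x$ add up to at least $-C\epsilon M$. This error and the term
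$|\nu\sum a'|\le q|\nu|M$ are negligible compared with $d^{-14}M$. \qed

\stmt{Theorem 3.} \emph{Let $q\ge3$ and $d\ge C_0q^3$. On an interval of $\mu$
of length at least $\sum_mmqF(mq)-e^{-d/q}$, the ground states are exactly the
pairs of Hubbard crystals of filling $p/q$ with shift $q/2$ (even $q$) or
$(q\pm1)/2$ (odd $q$). They are interlaced if and only if $q$ is even or
$p\equiv\pm1\pmod q$. A single soliton can join two of these ground states if
and only if $q$ is odd and $p\equiv\pm1\pmod q$. In all other cases it is
attached to a string of tension $d^{O(1)}e^{-2\pi d/q}$.}

\prf At $\nu=-2\epsilon$, the Lemma gives
\[
\Omega\ge\sum_{\text{clean gaps}}\sigma g+\epsilon N_{\rm s}+cd^{-14}M,
\]
where $g$ is the length of a gap. Hence $\Omega\ge0$, with equality only for
crystals with an optimal shift. By particle-hole symmetry the same holds at
$\nu=-U_V(0)+2\epsilon$. It holds in between because $\Omega$ is affine in
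$\nu$. The length of the interval follows from $qU_V(0)=\sum_mmqF(mq)$.

For even $q$, $b$ is odd, so the interlaced shift is $q/2$. For odd $q$, the
interlaced shifts satisfy $2s\equiv\pm b$ and the optimal ones satisfy
$2s\equiv\pm1$. Lastly, two optimal shifts differ by $\pm b$ only if $q$ is odd
and $b=\pm1$. \qed

\medskip
Pairing at even $q$ thus persists at large $d$, in the strong form of
confinement, but it also occurs for most fractions with odd $q$. For example,
the solitons of the $2/5$ crystal are confined. The size of a pair is set by the
balance of string tension and repulsion, as for bisolitons in other systems of
coupled chains~\cite{KB}. By Eq.~\eqref{Uas}, the least energy of a gap with
tension $\sigma$, including the repulsion of its two ends, is to leading order
\begin{equation}\label{phi}
\phi(\sigma)=\min_{g>0}\Big(\frac1{q^2g^3}+\sigma g\Big)
=\frac4{\sqrt q}\Big(\frac\sigma3\Big)^{3/4}.
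\end{equation}
The minimum lies at $g=(3/q^2\sigma)^{1/4}=d^{O(1)}e^{\pi d/2q}$.

A dilute gas of such pairs is not always the cheapest way to add particles. The
whole ladder can instead abandon the optimal shift and alternate between two
shifts of low tension. This requires a finite density of solitons, and it makes
the transition discontinuous.

\stmt{Theorem 4.} \emph{Let $d\ge C_0q^3$. Suppose that $3\le|b|<q/3$ if $q$ is
even, and that $7\le|b|<q/3$ if $q$ is odd. Then the filling jumps at both ends
of the plateau $p/q$. More precisely, there is a $\delta\ge d^{-C}e^{-\pi d/2q}$
such that no filling with $0<|\rho-p/q|<\delta$ has a plateau.}

\prf A soliton changes $\theta$ by $\pm\beta$, where
$\beta=2\pi|b|/q<2\pi/3$. Let $\sigma_1$ be the tension at
$|\theta|=\beta-\theta_0$. This is the least tension one step away from an
optimal shift. Let $\sigma_{\min}$ and $\sigma_{\max}$ be the least and greatest
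positive tensions, and write $\phi_1=\phi(\sigma_1)$ and
$\phi_{\max}=\phi(\sigma_{\max})$. Equations~\eqref{sigma} and \eqref{phi} give
\[
\epsilon\ll\phi(\sigma_{\min})\le\phi_{\max}\ll e^{-d/q}\ll d^{-14}.
\]
Define the \emph{cost} of a clean gap as the sum of its $R_x$ and the
interaction of its two end solitons. For a non-optimal shift, the cost is at
least $0.999\,\phi(\sigma)$.

Call a configuration \emph{admissible} if $M=0$, $N_{\rm s}>0$ and no gap has an
optimal shift. Define
\[
\nu_*=\inf_{\rm admissible}\ \frac{\Omega|_{\nu=0}}{N_{\rm s}}\ \ge\ 0 .
\]
We will show that $\Omega\ge0$ at $\nu=\nu_*$ for all configurations, so that
$\nu_*$ is the edge of the plateau.

\smallskip
\emph{(i) An upper bound on $\nu_*$.} Put $\xi=\beta/2<\pi/3$. If $b$ and $q$
are both odd, let the gaps alternate between $\theta=\pm\xi$. Otherwise let them
alternate between $\theta=\xi-\pi/q$ and $\theta=-\xi-\pi/q$. These are allowed,
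non-optimal angles that differ by $\beta$. Let $\bar\sigma$ be the mean of their
tensions. Up to factors $1+o(1)$, Eq.~\eqref{sigma} gives
\begin{align*}
\frac{\bar\sigma}{\sigma_1}&=\frac{1-\cos\xi\cos(\xi/b)}{2\sin^2\xi}
\le\frac{\sin^2(\xi/3)+\sin^2(2\xi/3)}{2\sin^2\xi}<0.354&&(q\text{ even}),\\
\frac{\bar\sigma}{\sigma_1}&\le\frac{1-\cos\xi}{2\sin\xi\,\sin(\xi-\xi/|b|)}
\le\frac{\tan(\xi/2)}{2\sin(6\xi/7)}<0.370&&(q\text{ odd}).
\end{align*}
In each line the last expression increases with $\xi$, and we have evaluated it
at $\xi=\pi/3$.

By convexity, $(g_1+\dots+g_k)^{-3}\le k^{-4}\sum_jg_j^{-3}$. The total
repulsion is therefore at most $\zeta(3)$ times its nearest-neighbor part, up to
a factor $1+o(1)$. Optimizing the two gap lengths and using the concavity of
$\phi$, we find
\begin{equation}\label{trial}
\nu_*\le(1+o(1))\,\zeta(3)^{1/4}\,0.37^{3/4}\,\phi_1\le0.498\,\phi_1 .
\end{equation}

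\emph{(ii) Closing a chain.} A \emph{chain} $\Gamma$ is a sequence of $m\ge1$
isolated solitons separated by clean gaps with non-optimal shifts. Let
$\mathcal E(\Gamma)$ be the sum of their mutual interactions and of the $R_x$ in
these inner gaps, minus $\nu_*m$. Suppose that the two outer shifts are also
non-optimal, with tensions $\sigma_L$ and $\sigma_R$. We claim that
\begin{equation}\label{close}
\mathcal E(\Gamma)\ge-0.501\,[\phi(\sigma_L)+\phi(\sigma_R)]-0.17\,\phi_{\max}.
\end{equation}

Let $g_0=(3/q^2\sigma_{\max})^{1/4}$, so that $q^{-2}g_0^{-3}=\phi_{\max}/4$. If
an inner gap is shorter than $0.99g_0$, insert one crystal period into it, in
both tubes. This adds at most $q\sigma_{\max}$ to the string energy. By
Eq.~\eqref{Uas} it lowers the repulsion of the two ends by more than that, and
it raises no other interaction. We may therefore assume that all inner gaps have
length at least $0.99g_0$.

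Reflect $\Gamma$ and exchange the tubes. Each operation reverses the sign of the
shift, so the resulting chain $\Gamma'$ runs through the same shifts in reverse
order, with the same energy. Join $\Gamma,\Gamma',\Gamma,\dots$ by gaps whose
lengths are within $q$ of the minimizers in Eq.~\eqref{phi}. The result is
admissible. Each joint costs $(1+o(1))\phi(\sigma_{L,R})$. The pairs of
non-adjacent solitons that straddle it contribute at most
\[
(1+o(1))\sum_{k\ge2}\frac{k}{q^2(0.99\,kg_0)^3}
=(1+o(1))\frac{\zeta(2)-1}{4\,(0.99)^3}\,\phi_{\max}<0.17\,\phi_{\max}.
\]
One period contains two chains and two joints, and it has $\Omega\ge0$ at
$\nu_*$ by the definition of $\nu_*$. This proves Eq.~\eqref{close}.

\smallskip
\emph{(iii) Chains between optimal shifts.} We claim that
$\mathcal E(\Gamma)>\epsilon$ if both outer shifts are optimal. In this case
$m\ge2$. Call a gap \emph{cheap} if $0<\sigma<\sigma_1$. If no inner gap is
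cheap, there are $m-1\ge m/2$ gaps of cost at least $0.999\phi_1$. By
Eq.~\eqref{trial}, $\mathcal E\ge0.001\,m\phi_1>\epsilon$.

Otherwise, let the $k$th inner gap be the first cheap one. Lift the walk of
$\theta$ to the real line. It starts at $\pm\theta_0$, and we may assume that
its first step is upward. It cannot return to its starting point inside the
chain, so it stays at or above $\beta-\theta_0$. To reach a cheap angle it must
therefore exceed $2\pi-\beta+\theta_0>2\beta+\theta_0$. Hence $k\ge3$. On the
way it passes within $\beta/2<\pi/3$ of $\pi$. Since $q\ge10$,
Eq.~\eqref{sigma} shows that this gap has $\sigma>0.7\sigma_{\max}$, and so its
cost $\kappa$ exceeds $0.76\,\phi_{\max}$.

Put $\kappa_1=0.999\phi_1$. Then $\kappa\ge\kappa_1\ge2\nu_*$. The first $k$
solitons and the $k-1$ gaps between them contribute at least
\[
\kappa+(k-2)\kappa_1-\tfrac12k\kappa_1\ \ge\ \tfrac12\kappa\ \ge\ 0.38\,\phi_{\max}.
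\]
We add half the cost of the $k$th gap, which is at least $0.499\phi(\sigma_L)$,
where $\sigma_L$ is its tension. We treat the right end of $\Gamma$ in the same
way. The solitons that remain, if any, form a chain whose outer gaps are the
first and last cheap gaps, and Eq.~\eqref{close} applies to it. All omitted
interactions are positive. Thus
\[
\mathcal E(\Gamma)\ge(0.76-0.17-0.004)\,\phi_{\max}>\epsilon .
\]

\emph{(iv) Arbitrary configurations.} Apply the Lemma at $\nu=\nu_*$. If there
are no isolated solitons, it gives $\Omega\ge0$ directly. If the configuration
is admissible, $\Omega\ge0$ by definition. In the remaining cases, cut the
configuration at every gap that is unclean or has an optimal shift, and drop the
positive interactions between the resulting chains.

A clean optimal gap contributes at least $-\epsilon$. A chain between two such
gaps contributes more than $\epsilon$, by (iii). A chain next to an unclean gap
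contributes at least $-3\phi_{\max}$: remove its two end solitons and apply
Eq.~\eqref{close} to whatever remains. There are at most $2M$ chains of this
last kind, and the term $cd^{-14}M$ more than compensates for them. Since there
are as many cut gaps as chains, $\Omega\ge0$.

\smallskip
\emph{(v) The jump.} An admissible configuration satisfies
$\Omega|_{\nu=0}\ge\sigma_{\min}L-\epsilon N_{\rm s}$. By Eq.~\eqref{trial}, a
minimizing sequence for $\nu_*$ eventually has
$N_{\rm s}/L\ge\sigma_{\min}/\phi_1$. For $\nu>\nu_*$ we therefore have
\[
\inf\frac\Omega L\le-(\nu-\nu_*)\frac{\sigma_{\min}}{\phi_1}.
\]
On the other hand, $\sum a=2qL(\rho-p/q)$, so by (iv) every configuration
satisfies
\[
\frac\Omega L\ge-2q\,(\nu-\nu_*)\Big(\rho-\frac pq\Big)
\]
at every $\nu$. Ground states with $\nu>\nu_*$ thus have $\rho\ge p/q+\delta$,
where $\delta=\sigma_{\min}/(2q\phi_1)$. Ground states with $\nu<\nu_*$ have
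$\Omega\le0$, and hence $\rho\le p/q$. Equations~\eqref{sigma} and \eqref{phi}
give the stated size of $\delta$, and particle-hole symmetry gives the lower
edge. \qed

\medskip
The simplest fraction covered by Theorem 4 is $3/10$. As $p$ runs over the
residues coprime to $q$, so does $b$. The hypothesis therefore holds for
asymptotically two thirds of the fractions with $q\le(d/C_0)^{1/3}$, and the
staircase has at least $cd^{2/3}$ jumps at large $d$.

All four theorems concern zero hopping. A hopping amplitude $t$ within each tube
changes the ground-state energy per rung by at most $2t$. By concavity in $\mu$,
the filling at an edge described by Theorem 4 still rises by at least $\delta/2$
within a window of width $8t/\delta$. We have not shown that the jump remains
discontinuous for $t>0$. In any case, an expansion of the Mott lobes in $t$,
such as that of Ref.~\cite{BP}, should start from the ground states found here
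wherever they differ from the interlaced crystal.

For a lattice spacing of 500~nm, the threshold $d_*$ corresponds to about
840~nm. The loss of interlacing at filling $2/5$ occurs by a separation of
1~$\mu$m, and at sufficiently low temperature and hopping it could be seen in
site-resolved images of the two tubes. The jumps of Theorem 4 are exponentially
small in $d/q$, and we have not optimized the constant $C_0$. Whether jumps
already occur just above $d_*$, and what the ground states are at intermediate
$d$ away from half filling, remain open.

\end{document}
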